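\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}
\def\d{{\rm d}}
\def\vep{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{Exact rates of fermionization and bosonization of 1D anyons at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the momentum distribution of expanding one-dimensional anyons approaches its limit, for any statistics, any repulsive contact coupling $c$ and any localized initial state. For $0<c\le\infty$ it converges uniformly to the rapidity distribution. The corrections of order $t^{-1}$ and $t^{-2}$ vanish, and the $t^{-3}$ term is found in closed form. It depends on the initial state only through the curvature of the exchange hole between rapidities. At $c=0$, where the gas bosonizes, the leading correction is of order $t^{-1}$ and is also found exactly. Both exponents are sharp. We also prove a finite-time error bound that is independent of the particle number and, for bosons, of the coupling.
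\end{abstract}
\maketitle

An integrable gas that expands in one dimension (1D) converts its rapidities into particle momenta \cite{Sutherland}. Impenetrable bosons thereby acquire the momentum distribution of free fermions \cite{RM,MG}, and the fermionic Tonks-Girardeau gas acquires that of free bosons \cite{GM}. The first effect has been observed \cite{Wilson} and is now used to measure rapidity distributions \cite{Malvania}. Del Campo \cite{dC} extended both effects to anyons. He treated the two extreme couplings and the ground states of harmonic and hard-wall traps, using numerics and stationary phase.

Later work at the extreme couplings covered finite temperature \cite{XR,Patu20}, spinor gases \cite{spinor} and $p$-wave anyons \cite{Patu25}. For bosons at finite coupling, the limit was derived by stationary phase in Refs.~\cite{Jukic,CGK}. Less is known about the approach to the limit, which sets the error of a measurement made at finite time. It has been followed numerically \cite{RM,XR,Jukic}, and time scales have been estimated \cite{GP,dC,CGK}. The decay of two short-distance quantities is also known: the high-momentum tail of an impenetrable gas leaving a harmonic trap \cite{MG,spinor}, and the local pair correlation \cite{CGK}. To our knowledge, neither the leading correction to the whole distribution nor a rigorous error bound for large particle number has been given.

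This letter provides both, for the full family of anyonic gases that lies between the two cases of Ref.~\cite{dC}. The family includes the Lieb-Liniger Bose gas. No scaling solution or local density approximation is assumed. The main results are Eqs.~(\ref{main}), (\ref{uniform}) and (\ref{bos}).

{\it Anyonic gas at arbitrary coupling.}
Set $\hbar=m=1$, take $N\ge2$, and let $D$ be the sector $x_1<\dots<x_N$. Near its wall $W_i$, where $x_i=x_{i+1}$, we use $R=(x_i+x_{i+1})/2$, $r=x_{i+1}-x_i$ and the remaining coordinates $Y$. Wall integrals carry the measure $\d R\,\d Y$. On $L^2(D)$ the Lieb-Liniger Hamiltonian \cite{LL} with interaction $c\sum_{j<l}\delta(x_j-x_l)$ is
\begin{equation}
H=-\tfrac12\Delta,\qquad \psi=\ell\,\partial_r\psi\ \text{ on }W_i,\qquad \ell=2/c .
\end{equation}
Let $\psi=e^{-iHt}\psi_0$, and let the subscript $S$ denote the symmetric extension from $D$ to $\R^N$. The anyonic wavefunction is \cite{Kundu,Girardeau,HBB}
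\begin{equation}\label{map}
\Psi=\frac{\psi_S}{\sqrt{N!}}\prod_{j<l}\sgn(x_l-x_j)\,e^{-i\frac\theta2\sgn(x_l-x_j)} .
\end{equation}
Here $\theta=0$ gives fermions and $\theta=\pi$ bosons. Hard-core anyons have $c=\infty$, and the anyonic attractive Tonks-Girardeau gas has $c=0$. When $x_1$ passes another particle from left to right, the product in Eq.~(\ref{map}) is multiplied by
\[
w=-e^{i\theta}.
\]

With $\rho(x,y)=N\int\Psi^*(x,X)\Psi(y,X)\,\d X$, the momentum distribution $n(k,t)$ is defined by
\begin{equation}
\chi(s,t)\equiv\int e^{iks}n(k,t)\,\d k=\int\rho(x,x+s)\,\d x .
\end{equation}
We assume only that $\psi_0$ is normalized and has finite position moments of all orders. It need not be an eigenstate, and it may have been prepared at a different coupling.

We use the completeness of the repulsive Bethe states \cite{Gaudin,HO} in the following form. Put $\gamma(k)=\prod_{j<l}[1+i\ell(k_l-k_j)/2]$ and
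\[
\Upsilon_k(x)=(2\pi)^{-N/2}\sum_P\sgn(P)\frac{\gamma(Pk)}{\gamma(k)}\,e^{iPk\cdot x},
\]
where $P$ runs over permutations. For $c=0$ all coefficients in the sum are replaced by 1. Then $\psi_0\mapsto A(k)=\int_D\Upsilon_k^*\psi_0$ is unitary on $L^2(D)$ and turns $H$ into multiplication by $|k|^2/2$.

The same integral defines $A$ on all of $\R^N$. For $c>0$ the function $A/\gamma$ is antisymmetric, and for $c=0$ the function $A$ is symmetric. In both cases $|A|$ is symmetric, and $\psi$ is the restriction to $D$ of the free wave \cite{Gaudin,BPG}
\begin{equation}\label{free}
F(x,t)=(2\pi)^{-N/2}\int_{\R^N}A(k)\,e^{ik\cdot x-it|k|^2/2}\,\d k .
\end{equation}
The phases $\gamma(Pk)/\gamma(k)$ have bounded derivatives of every order. Hence all Sobolev norms of $A$ are finite:
\begin{equation}\label{sob}
\|A\|_{H^p}\le K\|(1+|x|)^p\psi_0\| .
\end{equation}
Here and below, $K$ denotes constants that may depend on $N$, $c$ and $p$. The pair and single-particle rapidity distributions are
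\begin{align*}
n_2(k,k')&=\frac1{(N-2)!}\int_{\R^{N-2}}|A(k,k',Y)|^2\,\d Y,\\
n_\infty(k)&=\frac1{N-1}\int n_2(k,k')\,\d k' .
\end{align*}
We write $\chi_\infty(s)=\int e^{iks}n_\infty(k)\,\d k$. For $c=\infty$ and $c=0$, $n_\infty$ is the momentum distribution of the dual ideal Fermi and Bose gas, respectively.

{\it Rate of fermionization.}
For $c>0$, $A$ vanishes when two rapidities coincide. Define the curvature of this exchange hole,
\begin{equation}\label{C}
C(k)=\lim_{q\to0}\frac{n_2(k-q/2,k+q/2)}{q^2},
\end{equation}
and $\hat C(s)=\int e^{iks}C(k)\,\d k$. For $s\ge0$ define
\begin{equation}\label{P}
\mathcal P(s)=(w-1)\ell^2s+w\ell s^2+\frac{w+1}{6}s^3,
\end{equation}
and set $\mathcal P(-s)=\mathcal P(s)^*$.

Our first result is that for $0<c\le\infty$ and every $M$ there is a constant $K_M$, depending on $N$, $c$ and $\psi_0$, such that
\begin{equation}\label{mainchi}
\Big|\chi(s,t)-\chi_\infty(s)-\frac{\mathcal P(s)\hat C(s)}{t^3}\Big|
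\le\frac{K_M}{t^4(1+|s|)^M}
\end{equation}
for all $s$ and all $t\ge1$. Fourier inversion gives, uniformly in $k$,
\begin{equation}\label{main}
n(k,t)=n_\infty(k)+\frac{\Lambda(k)}{t^3}+O(t^{-4}),\quad
\Lambda=\mathcal P(i\partial_k)C .
\end{equation}

Let $|\partial_k|$ denote multiplication by $|s|$ in Fourier space. For Lieb-Liniger bosons and for hard-core anyons, respectively,
\begin{align}
\Lambda&=\tfrac13|\partial_k|^3C-\tfrac2c\,\partial_k^2C,\label{LLcase}\\
\Lambda&=\tfrac16\big[(1-\cos\theta)|\partial_k|^3C-\sin\theta\,\partial_k^3C\big].\label{HCcase}
\end{align}
For a parity-symmetric initial state, the last term of Eq.~(\ref{HCcase}) is the leading anyonic asymmetry. If the dual state of a hard-core gas is a Slater determinant with momentum-space orbitals $\tilde\phi_j$, then
\[
C=\sum_{j<l}\big|\tilde\phi_j\tilde\phi_l'-\tilde\phi_l\tilde\phi_j'\big|^2 .
\]
This makes $\Lambda$ explicit for both traps of Ref.~\cite{dC}.

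To prove Eq.~(\ref{mainchi}) we compare $\chi$ with a quantity $\chi_0$ built from the free wave $F$. The difference $\chi-\chi_0$ comes from thin layers along the walls, and $\chi_0$ changes only through a current across the walls. Both contributions reduce to two-body calculations.

{\it Comoving frame.}
Since $\chi(-s,t)=\chi(s,t)^*$, take $s>0$. Put $\vep=1/t$, $a=s/2$ and $h=\vep a$. The free propagator gives the exact factorization
\begin{equation}\label{lens}
F(x,t)=\frac{e^{i|x|^2/2t}}{(it)^{N/2}}\,G(x/t),\qquad G=e^{-i\vep\Delta/2}A,
\end{equation}
with
\begin{equation}\label{GA}
\|G\|_{H^p}=\|A\|_{H^p},\quad \|G-A\|_{H^p}\le\tfrac\vep2\|A\|_{H^{p+2}} .
\end{equation}
Let $v=x/t$, let $e_j$ be the $j$th unit vector, and let $m_j$ count the indices $l\ne j$ with $|v_l-v_j|<h$. Equation (\ref{map}) and the symmetry of $\psi_S$ give
\begin{equation}\label{chi}
\chi=\sum_j\int_De^{isv_j}w^{m_j}G_S^*(v-he_j)\,G_S(v+he_j)\,\d v .
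\end{equation}
The comparison quantity is
\begin{align}
\chi_0&=\sum_j\int_DF^*(x-ae_j)\,F(x+ae_j)\,\d x\nonumber\\
&=\sum_j\int_De^{isv_j}G^*(v-he_j)\,G(v+he_j)\,\d v .\label{chi0}
\end{align}
By Eq.~(\ref{GA}), $\chi_0\to\chi_\infty$ as $t\to\infty$ at fixed $s$.

Fix a wall $W_i$. The polynomial $\gamma$ is $1+i\ell(k_{i+1}-k_i)/2$ times a factor symmetric in $k_i$ and $k_{i+1}$. Therefore, on all of $\R^N$,
\begin{equation}\label{exF}
F=g+\ell\,\partial_rg,
\end{equation}
where $g$ is the part of $F$ that is odd in $r$. In the variables $u=R/t$ and $q=r/t$ this reads
\begin{equation}\label{exG}
G=G^o+\ell\,\mathcal DG^o,\qquad \mathcal D=\vep\partial_q+iq/2,
\end{equation}
where $G^o$ is the part of $G$ that is odd in $q$.

For $0<\vep\le1$, let $\mathcal G$ be the space of functions that lie in every $H^p(\R^N)$ and obey Eq.~(\ref{exG}) for every $i$. The estimates below hold for any $G\in\mathcal G$. We write $O_*(\vep^n)$ for a number bounded by $K\vep^n(1+s)^p\|G\|_{H^p}^2$ with some fixed $p$. For a function on a hyperplane, the symbol means that its $L^2$ norm is at most $K\vep^n(1+s)^p\|G\|_{H^p}$.

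The Sobolev trace inequality bounds the $L^2$ norm of a function $f$ on any affine subspace of codimension one or two by $K\|f\|_{H^2}$. Taylor's formula with integral remainder can therefore be used in these norms. Let $B=\partial_qG|_{q=0}$. Equation (\ref{exG}) gives $G=\vep\ell B$ at $q=0$, so for $|q|\le2h$,
\begin{equation}\label{taylor}
G_\pm(q)\equiv G(u\pm h/2,q,Y)=(q+\vep\ell)B+O_*(\vep^2).
\end{equation}
We also set
\[
\hat C_G(s)=\sum_i\int_{W_i}e^{isu}|B|^2 .
\]
The $N-1$ walls account for all positions of a coincident pair among the other $N-2$ ordered coordinates. Since $|A|$ is symmetric, $\hat C_A=\hat C$.

{\it Contribution of close pairs.}
We first show that close triples are negligible. Let $T_\delta\subset\R^N$ be the set where, for some $l$, the coordinates $v_l,v_{l+1},v_{l+2}$ lie in an interval of length $\delta$. On the subspace $v_l=v_{l+1}=v_{l+2}$ we have $G=\vep\ell B$. On a parallel subspace at distance $O(\delta)$, the $L^2$ norm of $G$ is thus at most $K(\vep+\delta)\|G\|_{H^3}$. Integration over the two transverse directions gives
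\begin{equation}\label{triple}
\int_{T_{6h}}|G|^2\le Kh^2(\vep+h)^2\|G\|_{H^3}^2=O_*(\vep^4).
\end{equation}

The $j$th integrands of Eqs.~(\ref{chi}) and (\ref{chi0}) agree when $m_j=0$. In $D\setminus T_{2h}$ the only other possibility is $m_j=1$, with $j$ belonging to a single pair $(i,i+1)$ of separation $q<h$. Symmetrization then just replaces a negative separation by its modulus. The terms $j=i+1$ and $j=i$ contribute to $\chi-\chi_0$ the integrand
\begin{align*}
I={}&e^{is(u+q/2)}\big[wG_-^*(h-q)-G_-^*(q-h)\big]G_+(q+h)\\
+{}&e^{is(u-q/2)}G_-^*(q+h)\big[wG_+(h-q)-G_+(q-h)\big].
\end{align*}

The slab $(u,Y)\in W_i$, $0<q<h$ differs from $D\cap\{q<h\}$ only inside $T_{2h}$. Hence $\chi-\chi_0$ equals $\sum_i\int_{W_i}\int_0^hI\,\d q$, up to finitely many integrals of products $G^*(v')G(v'')$, with bounded coefficients, over subsets of $T_{2h}$. The points $v'$ and $v''$ arise from $v$ by a shift $\pm he_j$ and a permutation. They differ from $v$ by at most $2h$ in each coordinate, so they lie in $T_{6h}$. By the Cauchy-Schwarz inequality and Eq.~(\ref{triple}), these integrals are $O_*(\vep^4)$.

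Now insert Eq.~(\ref{taylor}) into $I$, use $|e^{\pm isq/2}-1|\le\vep s^2$, and put $q=\vep r$:
\begin{equation}\label{pairs}
\chi-\chi_0=\vep^3\mathcal P_1(s)\hat C_G(s)+O_*(\vep^4),
\end{equation}
where
\begin{align*}
\mathcal P_1&=2\int_0^a\big[w(\ell+a-r)-(\ell-a+r)\big](\ell+a+r)\,\d r\\
&=(w-1)\ell^2s+(w-\tfrac12)\ell s^2+\tfrac16(w+1)s^3 .
\end{align*}
This step adapts the short-distance expansions used for momentum tails in equilibrium \cite{OD,HBB}. Here the expansion describes all momenta, because any fixed $s$ is eventually small compared with the interparticle distance.

{\it Current through the walls.}
Both factors in the first line of Eq.~(\ref{chi0}) solve the free Schr\"odinger equation. Green's formula \cite{note} gives
\begin{align*}
\partial_t\chi_0=-i\sum_{i,j}\int_{W_i}\big[&F^*(x-ae_j)\,\partial_rF(x+ae_j)\\
&-\partial_rF^*(x-ae_j)\,F(x+ae_j)\big].
\end{align*}
If $j\ne i,i+1$, both points lie on the hyperplane $r=0$. There $F=\ell\partial_rF$ by Eq.~(\ref{exF}), so the bracket vanishes.

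Write $F_\pm(r)=F(R\pm a/2,r,Y)$, and let a prime denote $\partial_r$. The two remaining brackets add up to
\[
\sum_{\alpha=\pm1}\big[F_-^*(-\alpha a)F_+'(\alpha a)-F_-'^*(-\alpha a)F_+(\alpha a)\big].
\]
Because $g$ is odd, $F(\alpha a)=\alpha g(a)+\ell g'(a)$ and $F'(\alpha a)=g'(a)+\alpha\ell g''(a)$. The terms odd in $\alpha$ drop out, and the terms $g_-'^*g_+'$ cancel. What remains is $2\ell(g_-''^*g_+-g_-^*g_+'')$ at $r=a$. In comoving variables we obtain the exact identity
\begin{align}
\partial_t\chi_0=2i\ell\vep\sum_i\int_{W_i}e^{isu}\big[&(G_-^o)^*\,\mathcal D^2G_+^o\nonumber\\
&-(\mathcal D^2G_-^o)^*\,G_+^o\big]_{q=h}.\label{flux}
\end{align}

We have $\mathcal D^2=\vep^2\partial_q^2+i\vep q\partial_q+i\vep/2-q^2/4$. Both $G^o$ and $\partial_q^2G^o$ vanish at $q=0$. Therefore, at $q=h$,
\[
G_\pm^o=hB+O_*(\vep^2),\qquad
\mathcal D^2G_\pm^o=\tfrac{3i}2\vep hB+O_*(\vep^3).
\]
The right-hand side of Eq.~(\ref{flux}) thus equals
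\begin{equation}\label{flux2}
-\tfrac32\,\ell s^2\vep^4\,\hat C_G(s)+O_*(\vep^5).
\end{equation}

{\it Uniformity in momentum.}
So far the remainders may grow with $s$. Translation invariance turns this growth into decay. The derivative $L=\sum_j\partial/\partial v_j$ is tangent to every wall. It commutes with symmetrization, annihilates all coordinate differences, and maps $\mathcal G$ into itself.

Each remainder in Eqs.~(\ref{pairs}) and (\ref{flux2}) is the diagonal of a sesquilinear form $\mathcal R[G,\tilde G]$ on $\mathcal G$, namely the exact expression minus its leading term. In both of these, the only explicit dependence on a common shift of all coordinates is the factor $e^{isv_j}$ or $e^{isu}$. Integration by parts along $L$ gives
\[
-is\,\mathcal R[G,\tilde G]=\mathcal R[LG,\tilde G]+\mathcal R[G,L\tilde G].
\]
By polarization, the $O_*$ bounds also hold off the diagonal, with $\|G\|_{H^p}\|\tilde G\|_{H^p}$ in place of $\|G\|_{H^p}^2$. Iterating the identity therefore replaces $(1+s)^p$ by $(1+s)^{-M}$ for any $M$, at the cost of a higher Sobolev norm.

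The same argument applies to the form $\hat C_G$, which does not require Eq.~(\ref{exG}). Together with Eq.~(\ref{GA}), it gives $|\hat C_G-\hat C|\le K_M\vep(1+s)^{-M}$.

Integrating Eq.~(\ref{flux2}) from $t$ to $\infty$ now yields
\[
\chi_0-\chi_\infty=\frac{\ell s^2\hat C(s)}{2t^3}+O\big(t^{-4}(1+s)^{-M}\big).
\]
Since $\mathcal P=\mathcal P_1+\ell s^2/2$, adding Eq.~(\ref{pairs}) proves Eq.~(\ref{mainchi}).

By Eq.~(\ref{sob}), $K_M$ is bounded by a constant times a position moment of the initial state. The result therefore extends by linearity to mixed $N$-particle states with finite moments, such as thermal states of harmonic and hard-wall traps.

{\it Sharpness of the exponent.}
The function $\mathcal P$ vanishes identically only for $\ell=0$ and $w=-1$, that is, for free fermions. In every other case $\Lambda\not\equiv0$ as soon as $\hat C(0)>0$. We show that this holds whenever $\psi_0\ge0$, and hence for the ground state of any trap at any initial coupling.

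Let $\mathcal V(k)=\prod_{j<l}(k_l-k_j)$, which has degree $d=N(N-1)/2$, and consider
\[
Z_c(\beta)=\langle\psi_0,e^{-\beta H}\psi_0\rangle=\int_D|A|^2e^{-\beta|k|^2/2}\,\d k .
\]
In the Feynman-Kac formula for $Z_c$ all paths have nonnegative weight, and the paths without collisions add up to $Z_\infty$. Thus $Z_c\ge Z_\infty$. For $c=\infty$, the lowest Taylor term of $A$ at $k=0$ is a nonzero multiple of $\mathcal V(k)\int_D\mathcal V(x)\psi_0(x)\,\d x$, and this integral is positive. Hence $Z_c$ is at least a positive multiple of $\beta^{-d-N/2}$ for large $\beta$.

Suppose that $C\equiv0$. Then the normal derivative of $A/\gamma$ vanishes on $k_1=k_2$. By antisymmetry, the Taylor polynomial of $A/\gamma$ of degree $d$ is a multiple of $\mathcal V$, and that multiple must be zero. This gives $A=O(|k|^{d+1})$ and $Z_c=O(\beta^{-d-1-N/2})$, a contradiction. For these states, $t^3\sup_k|n-n_\infty|$ therefore has a finite, positive limit.

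{\it Fermionization time scale.}
The constant in Eq.~(\ref{mainchi}) depends on $N$ and $c$. Our second result gives up the sharp exponent in exchange for explicit constants. Define the initial size and the root-mean-square rapidity by $N\sigma^2=\|\,|x|\psi_0\|^2$ and $N\bar v^2/2=\langle H\rangle$. For $0<c<\infty$, assume $\bar v<\infty$ and put
\[
\eta^2=\frac{\sigma^2}{t^2}+\frac{\sqrt2\,\sigma\bar v}{t}.
\]
For $c=0$ or $\infty$, put $\eta=\sigma/t$. Then for all $N$, $s$ and $t>0$,
\begin{equation}\label{uniform}
\frac{|\chi(s,t)-\chi_\infty(s)|}{N}\le2|s|\eta+(\ell|s|+s^2)\eta^2 .
\end{equation}
For bosons the last term is absent, so the bound is uniform in $0\le c\le\infty$.

A measurement with momentum resolution $\delta k$ probes $|s|\lesssim1/\delta k$. For bosons and hard-core anyons it therefore returns the rapidity distribution once $\eta\ll\delta k$. If $\delta k$ is a fixed fraction of $\bar v$, the time required is at most a fixed multiple of $\sigma/\bar v$. This is the scale estimated in Ref.~\cite{CGK}.

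The proof carries the pseudoconformal method for nonlinear Schr\"odinger equations \cite{pc} over to the $N$-body problem. The function $\varphi=G|_D$ obeys $i\partial_t\varphi=-\Delta\varphi/2t^2$, with $\varphi=(\ell/t)\partial_q\varphi$ on the walls. Set
\[
U=\frac1\ell\sum_i\int_{W_i}|\varphi|^2,\qquad Q=\|\nabla\varphi\|^2+2tU,
\]
with $U=0$ for $c=0,\infty$. The quantity $Q$ is the quadratic form of $-\Delta$ with this boundary condition. Only its explicit time dependence contributes to $\dot Q$, because ${\rm Re}\langle\Delta\varphi,\partial_t\varphi\rangle=0$. Therefore
\begin{equation}\label{Q}
\dot Q=2U,\qquad \frac{\d}{\d t}\frac Qt=-\frac{\|\nabla\varphi\|^2}{t^2}.
\end{equation}

For $c=0,\infty$ we have $Q=\|\nabla A\|_{L^2(D)}^2=N\sigma^2$. Otherwise $U/t$ is the interaction energy, which is at most $\langle H\rangle$. Also $\|\nabla\varphi\|=\|(x+it\nabla)\psi\|$, and the growth rate of $\|\,|x|\psi\|$ is at most $\|\nabla\psi\|\le\sqrt N\bar v$. Hence $Q(0^+)\le N\sigma^2$, and $Q\le N(\sigma^2+\bar v^2t^2/2)$. We use this bound up to $t=\sqrt2\sigma/\bar v$, and the monotonicity of $Q/t$ afterwards. In all cases,
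\begin{equation}\label{Qb}
Q\le Nt^2\eta^2 .
\end{equation}

We now pass from $\chi_\infty$ to $\chi$ in three steps, again with $s>0$. First, $\mu=\sum_j\int_De^{isv_j}|\varphi|^2$ tends to $\chi_\infty$ as $t\to\infty$. No probability flows through the walls, so the continuity equation gives $|\dot\mu|\le s\sqrt N\|\nabla\varphi\|/t^2$. By the Cauchy-Schwarz inequality and Eq.~(\ref{Q}),
\[
|\mu-\chi_\infty|\le s\sqrt{\frac Nt}\Big(\int_t^\infty\frac{\|\nabla\varphi\|^2}{t'^2}\,\d t'\Big)^{1/2}\le\frac{s\sqrt{NQ}}t .
\]

Second, let $\Phi=G_S/\sqrt{N!}$, which is normalized on $\R^N$. For bosons, Eq.~(\ref{chi}) reads
\[
\chi_B=\sum_j\int_{\R^N}e^{isv_j}\Phi^*(v-he_j)\,\Phi(v+he_j)\,\d v .
\]
Each shift changes $\Phi$ by at most $h\|\partial_j\Phi\|$ in norm, so $|\chi_B-\mu|\le s\sqrt{NQ}/t$.

Third, the factor $w^{m_j}-1$ has modulus at most 2 and vanishes unless $m_j\ge1$. In that case particle $j$ has a neighbor within $2h$ on its right at the point $v-he_j$, and one on its left at $v+he_j$. Using $2|z_1z_2|\le|z_1|^2+|z_2|^2$, we find
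\[
|\chi-\chi_B|\le2\sum_i\int_{D\cap\{v_{i+1}-v_i<s/t\}}|\varphi|^2 .
\]
Vary $v_{i+1}=v_i+q$ with the other coordinates fixed. With $\lambda=\ell/2t$, the Cauchy-Schwarz inequality gives
\[
|\varphi|^2\le(\lambda+q)\Big(\frac{|\varphi|^2_{q=0}}\lambda+\int_0^q|\partial_{i+1}\varphi|^2\Big),
\]
where the wall term is omitted if $\ell=0$. Integrating and summing over $i$ gives $|\chi-\chi_B|\le(\ell s+s^2)Q/t^2$. The three steps and Eq.~(\ref{Qb}) prove Eq.~(\ref{uniform}). Its right-hand side is concave in $(\sigma^2,\bar v^2)$, so it also holds for mixed states.

{\it Expansion from a harmonic trap.}
Hard-core anyons in the ground state of a trap of frequency $\omega_0$ have $\sigma/\bar v=1/\omega_0$ for every $N$. Reference \cite{dC} estimated the much shorter fermionization time $\sin(\theta/2)/N\omega_0$, and both scales appear in Ref.~\cite{GP}. We show that convergence requires the longer one.

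Set $\omega_0=1$ and $b=\sqrt{1+t^2}$. The scaling solution \cite{MG,dC} gives
\[
\chi(s,t)=\int e^{i\dot bsx}\,\rho\Big(x-\frac s{2b},x+\frac s{2b}\Big)\Big|_{t=0}\d x .
\]
Replacing $\rho$ by the free-fermion kernel $\rho_F$ gives $\chi_\infty$. For $x<y$, expanding the phases in Eq.~(\ref{map}) yields Lenard's series \cite{Lenard},
\[
\rho(x,y)=\sum_{n\ge0}\frac{(e^{i\theta}-1)^n}{n!}\int_{[x,y]^n}\det\big[\rho_F(x_j,y_l)\big]_{j,l=0}^n ,
\]
where $x_0=x$, $y_0=y$, and $x_j=y_j$ for $j\ge1$ are the integration variables.

Measure $x=\sqrt NX$, and measure the density in units of $\sqrt N$. As $N\to\infty$, the density tends in $L^1$ to $\nu(X)=\sqrt{2-X^2}/\pi$. For $|X|<\sqrt2$, the kernel $\rho_F$ rescaled to unit density tends locally uniformly to $S(z)=\sin(\pi z)/\pi z$, with $z$ the separation \cite{Deift}. Hadamard's inequality allows the limit to be taken term by term. The rescaled difference $\rho-\rho_F$ thus tends to
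\begin{align*}
f(z)&=(e^{i\theta}-1)\int_0^z[S(z)-S(z')S(z-z')]\,\d z'+O(z^4)\\
&=(1-e^{i\theta})\frac{\pi^2z^3}{18}+O(z^4).
\end{align*}

The bound $2|\rho(x,y)|\le\rho(x,x)+\rho(y,y)$ controls the integral over $X$. For fixed $\xi>0$ we obtain, uniformly in $t$,
\[
\frac{(\chi-\chi_\infty)(\xi/\sqrt N,t)}N\to\int\nu\,e^{i\dot b\xi X}f(\nu\xi/b)\,\d X .
\]
For $e^{i\theta}\ne1$ and small $\xi$, this limit equals
\begin{equation}
(1-e^{i\theta})\,\frac{32\sqrt2}{135\pi^2}\,\frac{\xi^3}{(1+t^2)^{3/2}}\,[1+O(\xi)] .
\end{equation}
Since $\int|n-n_\infty|\,\d k\ge|\chi-\chi_\infty|$, the discrepancy per particle stays bounded away from zero on every bounded time interval as $N\to\infty$. The time $\sigma/\bar v$ therefore cannot be replaced by one that shrinks with $N$.

{\it Rate of bosonization.}
For the anyonic attractive Tonks-Girardeau gas, $c=0$, there is no exchange hole. Let $C_0(k)=n_2(k,k)$. Our third result is that, uniformly in $k$,
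\begin{align}
n(k,t)={}&n_\infty(k)+\frac1t\big[\sin\theta\,\partial_k-(1+\cos\theta)|\partial_k|\big]C_0(k)\nonumber\\
&+O(t^{-2}).\label{bos}
\end{align}

To see this, take $\mathcal G$ to be the symmetric functions that lie in every $H^p$. The integral defining $\chi_0$ then unfolds to $\R^N$, so $\chi_0=\chi_\infty$ at all times. Equation (\ref{taylor}) becomes $G_\pm(q)=G|_{q=0}+O_*(\vep)$, and the bound in Eq.~(\ref{triple}) becomes $O_*(\vep^2)$. The same integrand $I$ now gives
\[
\chi-\chi_\infty=\vep(w-1)s\sum_i\int_{W_i}e^{isu}|G|^2+O_*(\vep^2).
\]
For $G=A$, the sum over walls is $\int e^{iks}C_0(k)\,\d k$. Integration by parts along $L$ again makes the remainders decay in $s$, and Fourier inversion proves Eq.~(\ref{bos}).

If $\psi_0\ge0$, then $A(0)>0$ and $C_0(0)>0$. The $1/t$ term is then nonzero except for free bosons, $w=1$. For a condensate, $C_0=N(N-1)|\tilde\phi_0|^4$, so the correction per particle scales as $(N-1)|\cos(\theta/2)|/t$. This agrees with the bosonization time found in Ref.~\cite{dC}.

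In conclusion, expanding 1D anyons reach their rapidity distribution as $t^{-3}$ for every $c>0$, and as $t^{-1}$ at $c=0$. The leading correction is a universal two-body operator acting on a single function fixed by the rapidity pair distribution. At finite momentum resolution, Eq.~(\ref{uniform}) bounds the error for any particle number in terms of the initial size, the energy per particle and the coupling. We do not know whether its power of $t$ is the best possible uniformly in $N$ and $c$. Multicomponent gases, and couplings $c<0$ where bound states survive the expansion, remain to be treated.

\begin{thebibliography}{99}
\bibitem{note} No assumption on the energy is needed here. After the prefactor in Eq.~(\ref{lens}) is removed, $F(x\pm ae_j)$ becomes $e^{\pm iav_j+i\vep a^2/2}G(v\pm he_j)$. This function is smooth in $t>0$ with values in every $H^p$, so Green's formula applies in the variables $v$. The prefactor has zero normal derivative on the walls and does not alter the wall terms.
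\end{thebibliography}

\end{document}
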